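# A short proof of the Mangazeev–Forrester formula for products of Ginibre matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mangazeev and Forrester proved that the finite-size correlation kernel for the squared singular values of a product of complex Ginibre matrices has an explicit integrable form. Their proof uses $(M+2)$-term recurrences, the explicit recurrence coefficients, and the evaluation of a triple sum. We give a one-page proof from the definitions. A single auxiliary sum telescopes under two operators, $a-b$ and $p(a)-p(b)$, and the theorem follows because the first divides the second.

## 1. The theorem

Fix $M\ge1$, $\nu_0=0$ and real numbers $\nu_1,\dots,\nu_M>-1$. Put

$$
p(s)=\prod_{j=0}^M(s+\nu_j),\qquad w(s)=\prod_{j=0}^M\Gamma(s+\nu_j),
$$

so that $w(s+1)=p(s)w(s)$ and $p(0)=0$. For integers $k\ge-1$ and $x,y>0$ define

$$
f_k(x)=\sum_{l=0}^{k}\frac{(-1)^{k-l}}{(k-l)!}\,\frac{x^l}{w(l+1)},
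\qquad
g_k(y)=\frac1{2\pi i}\int_{c-i\infty}^{c+i\infty}\frac{w(s)}{\Gamma(s-k)}\,y^{-s}\,ds,
\tag{1}
$$

where $c>\max_{0\le j\le M}(-\nu_j)$. In particular $f_{-1}=0$. For $k\ge0$ let $P_k=w(k+1)f_k$ and $Q_k=g_k/w(k+1)$, and set

$$
K_n(x,y)=\sum_{k=0}^{n-1}P_k(x)Q_k(y)=\sum_{k=0}^{n-1}f_k(x)g_k(y).
\tag{2}
$$

These are the hypergeometric polynomials $P_k$, the Meijer $G$-functions $Q_k$ and the kernel $K_n^M$ of [MF], written out as in [KZ, (3.6), (3.10)].

Suppose the $\nu_j$ are nonnegative integers and $X_1,\dots,X_M$ are independent standard complex Gaussian matrices, with $X_j$ of size $(n+\nu_j)\times(n+\nu_{j-1})$. Then the squared singular values of $X_M\cdots X_1$ form a determinantal process with kernel $K_n$ [AKW, AIK]. This motivates the theorem but is not used in the proof.

Write $\delta_x=x\,\partial/\partial x$. Let $e_r$ be the $r$-th elementary symmetric function of $\nu_1,\dots,\nu_M$, and put $\alpha_r=(-1)^re_{M-r}$.

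**Theorem 1** (Mangazeev and Forrester [MF, Theorem 3.1]). *For all $n\ge1$ and $x,y>0$,*

$$
(x-y)K_n(x,y)=\sum_{j=0}^M\varphi_j(x)\psi_j(y),
\tag{3}
$$

*where*

$$
\varphi_j(x)=(-1)^{j+1}\delta_x^jP_n(x),\qquad
\psi_j(y)=-\mathbf 1_{j=0}\,yQ_n(y)+\sum_{i=0}^{M-j}\alpha_{i+j}\,\delta_y^iQ_n(y).
$$

The right side of (3) is a bilinear differential operator, independent of $n$, applied to $P_n$ and $Q_n$. Taking $x=y$ gives $\sum_j\varphi_j(x)\psi_j(x)=0$, so $K_n$ is integrable in the sense of [IIKS].

Section 2.3 of [MF] gives two descriptions of $\alpha_r$, which differ by $(-1)^M$. We use the one to which their theorem refers.

### Previous results

For $M=1$, Theorem 1 is the Christoffel–Darboux formula for Laguerre polynomials. For general $M$, the Christoffel–Darboux formula for multiple orthogonal polynomials gives an integrable representation of $K_n$; see [DK], [VA] and [KZ, §2.2]. That representation involves neighbouring multi-indices, and is not the explicit formula (3).

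Kuijlaars and Zhang [KZ] proved the analogue of (3) for the hard-edge limit of $K_n$. Their operator is a point-split bilinear concomitant, as in the work of Bertola, Gekhtman and Szmigielski [BGS].

Mangazeev and Forrester remark that it is unclear how to adapt the hard-edge argument to finite $n$. Their proof of Theorem 1, which they call their central result, is the only one I know of. It has three stages.

1. They take from [KZ, §4] the $(M+2)$-term recurrences for $P_k$ and $Q_k$, whose coefficients are explicit alternating sums. This expresses $(x-y)K_n$ through a double sum of products $P_iQ_j$.
2. They rewrite each product as a differential operator applied to $P_nQ_n$, using differential equations, ladder relations, their iterates and a further mixed relation.
3. They evaluate the resulting triple sum in closed form, using two summation lemmas [MF, Lemmas 3.2 and 3.3]. This is the longest stage.

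### What is new

The contribution of this paper is the proof in Section 2, which needs none of these three stages. It proves the full statement from (1) and (2). The only facts it uses about special functions are $\Gamma(s+1)=s\Gamma(s)$ and, for convergence, Stirling's formula.

Some ingredients are known, and we reprove them in one line each. The four relations of Step 1 are equivalent to the ladder relations and differential equations of [MF, Propositions 2.2 and 2.4]. The telescoping identity (8) is a form of [KZ, (5.3)]. The new observation is that the same sum also satisfies (9), and that (8) and (9) together give the theorem at once.

## 2. Proof of Theorem 1

Consider the commuting operators

$$
a=\delta_x,\qquad b=-\delta_y,
$$

which satisfy $a\,x^l=l\,x^l$ and $b\,y^{-s}=s\,y^{-s}$.

By Stirling's formula, $w(s)/\Gamma(s-k)$ is bounded by a power of $|\operatorname{Im}s|$ times $e^{-M\pi|\operatorname{Im}s|/2}$ as $|\operatorname{Im}s|\to\infty$ in any vertical strip. We may therefore differentiate (1) under the integral sign and move the contour to the right.

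**Step 1. Four relations.** For every $k\ge0$,

$$
(a-k)f_k=\sum_{l=0}^{k-1}\frac{(-1)^{k-1-l}}{(k-1-l)!}\,\frac{x^l}{w(l+1)}=f_{k-1},
\tag{4}
$$

$$
p(a)f_k=\sum_{l=1}^{k}\frac{(-1)^{k-l}}{(k-l)!}\,\frac{x^l}{w(l)}=x\,f_{k-1},
\tag{5}
$$

$$
(b-k)g_{k-1}=\frac1{2\pi i}\int_{c-i\infty}^{c+i\infty}\frac{(s-k)\,w(s)}{\Gamma(s-k+1)}\,y^{-s}\,ds=g_k,
\tag{6}
$$

$$
p(b)g_{k-1}=\frac1{2\pi i}\int_{c-i\infty}^{c+i\infty}\frac{w(s+1)}{\Gamma(s+1-k)}\,y^{-s}\,ds=y\,g_k.
\tag{7}
$$

In (5) and (7) we used $w(s+1)=p(s)w(s)$ and then shifted $l$ or $s$ by one. The term $l=0$ is absent from (5) because $p(0)=0$.

**Step 2. One sum, telescoped twice.** Let

$$
S(x,y)=\sum_{k=0}^{n}f_k(x)\,g_{k-1}(y).
$$

In the $k$-th term write $a-b=(a-k)-(b-k)$. Then (4), (6) and $f_{-1}=0$ give

$$
(a-b)S=\sum_{k=0}^n\bigl(f_{k-1}g_{k-1}-f_kg_k\bigr)=-f_ng_n .
\tag{8}
$$

Likewise (5) and (7) give

$$
\bigl(p(a)-p(b)\bigr)S=\sum_{k=0}^n\bigl(x\,f_{k-1}g_{k-1}-y\,f_kg_k\bigr)=(x-y)K_n-y\,f_ng_n .
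\tag{9}
$$

**Step 3. Factor.** Since $p(s)=\sum_{r=0}^Me_{M-r}s^{r+1}$ and $a,b$ commute, we have $p(a)-p(b)=\Delta\,(a-b)$, where

$$
\Delta=\sum_{\substack{i,j\ge0\\ i+j\le M}}e_{M-i-j}\,a^jb^i
=\sum_{j=0}^M(-1)^j\delta_x^j\sum_{i=0}^{M-j}\alpha_{i+j}\,\delta_y^i .
$$

Apply $\Delta$ to (8) and compare with (9). Since $f_ng_n=P_nQ_n$, we obtain

$$
(x-y)K_n(x,y)=(y-\Delta)\,P_n(x)Q_n(y).
$$

This is (3). The term $yP_nQ_n$ equals $\varphi_0\cdot(-yQ_n)$, and $-\Delta P_nQ_n$ gives all the other terms. ∎

## Appendix. The Hamiltonian and Schlesinger systems

Mangazeev and Forrester use Theorem 1 to derive a Hamiltonian system and a Schlesinger system for the gap probability [MF, Theorems 7.1 and 7.2, Propositions 7.3 and 8.1]. We include a derivation so that these consequences are also independent of their lemmas. The method is that of Tracy and Widom [TW] and Strahov [St], as used in [MF], written here in matrix notation. No novelty is claimed for it, and it plays no part in the proof of Theorem 1.

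### Notation

Regard $\varphi=(\varphi_j)$ as a column and $\psi=(\psi_j)$ as a row, indexed by $0,\dots,M$. Let $N$ be the matrix with ones on the superdiagonal and zeros elsewhere. With $e_{M+1}=0$, define a column $u$, rows $v$ and $\xi^0$, and matrices $E$ and $C_0$ by

$$
u=(0,\dots,0,1)^T,\qquad v=(n,1,0,\dots,0),\qquad \xi^0_j=(-1)^{M+1-j}e_{M+1-j},
$$

$$
E=(-1)^{M+1}uv,\qquad C_0=-N+u\xi^0 .
$$

Let $J=\bigcup_{i=1}^m(t_{2i-1},t_{2i})$ with $0\le t_1<\dots<t_{2m}<\infty$, and write $\partial_k=\partial/\partial t_k$. If $t_1=0$, it is held fixed and the endpoint index $1$ is omitted below. Let $K$ be the operator on $J$ with kernel $K_n$. We work where $\tau=\det(1-K)\ne0$. Put

$$
F=(1-K)^{-1}\varphi,\qquad G=\psi(1-K)^{-1},\qquad R=(1-K)^{-1}K,
$$

$$
V=\int_JF\psi=\int_J\varphi G .
$$

The kernel has finite rank and smooth factors, so $F$, $G$ and $R$ extend smoothly to all positive arguments and depend smoothly on the endpoints. The integrals converge at $0$, because taking $c<1$ in (1) gives $\delta_y^iQ_k(y)=O(y^{-c})$ for every $i$.

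Choose constants $\epsilon_k$ with $\epsilon_k^2=(-1)^{k+1}$, and set

$$
\mathbf x_k=\epsilon_kF(t_k),\qquad \mathbf y_k=\epsilon_kG(t_k),\qquad A_k=\mathbf x_k\mathbf y_k,
$$

$$
\xi=\xi^0+(-1)^MvV,\qquad \eta=(-1)^MVu,\qquad C=C_0+[V,E]=-N+u\xi-\eta v,
$$

$$
B_l=C+t_lE+\sum_{k\ne l}\frac{t_kA_k}{t_l-t_k},\qquad H_l=\mathbf y_lB_l\mathbf x_l=\operatorname{tr}(B_lA_l).
$$

**Corollary 2** ([MF]). *For $k\neq l$,*

$$
\begin{aligned}
\partial_k\mathbf x_l&=-\frac{A_k\mathbf x_l}{t_l-t_k},&
t_l\partial_l\mathbf x_l&=B_l\mathbf x_l,&
\partial_l\xi&=(-1)^{M+1}vA_l,\\
\partial_k\mathbf y_l&=\frac{\mathbf y_lA_k}{t_l-t_k},&
t_l\partial_l\mathbf y_l&=-\mathbf y_lB_l,&
\partial_l\eta&=(-1)^{M+1}A_lu .
\end{aligned}
\tag{10}
$$

*Consequently the Schlesinger equations hold:*

$$
\partial_kA_l=\frac{[A_l,A_k]}{t_l-t_k},\qquad t_l\partial_lA_l=[B_l,A_l],\qquad \partial_lC=[E,A_l].
\tag{11}
$$

*Moreover $H_l=t_l\partial_l\log\tau$. Equations (10) are Hamilton's equations for the $H_l$, where the nonzero brackets of the coordinates are*

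$$
\{(\mathbf x_k)_j,(\mathbf y_k)_j\}=1/t_k,\qquad\{\xi_j,\eta_j\}=(-1)^M .
$$

*Finally, $\{H_l,H_r\}=0$ for all $l,r$.*

### Proof

*The linear system.* Relations (4)–(7) give $p(a)P_n=x(a-n)P_n$ and $p(b)Q_n=y(b-n-1)Q_n$. These are, respectively, component $M$ of the first equation and component $0$ of the second equation in

$$
\delta_x\varphi=(C_0+xE)\varphi,\qquad \delta_y\psi=-\psi\,(C_0+yE).
\tag{12}
$$

Since $\psi_M=(-1)^MQ_n$, the other components say that

$$
\delta_x\varphi_{j-1}=-\varphi_j,\qquad \delta_y\psi_j=\psi_{j-1}+(\mathbf 1_{j=1}\,y-\alpha_{j-1})Q_n\qquad(1\le j\le M),
$$

and these follow directly from the definitions. Applying $\delta_x+\delta_y$ to (3) and using (12), we get

$$
(\delta_x+\delta_y+1)K_n(x,y)=\psi(y)E\varphi(x).
\tag{13}
$$

*Multiplication by $x$.* By Theorem 1, the commutator $[x,K]$ has kernel $\psi(y)\varphi(x)$. Also $[x,R]=(1-K)^{-1}[x,K](1-K)^{-1}$. Hence

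$$
(x-y)R(x,y)=G(y)F(x).
\tag{14}
$$

Integrating (14) against $\varphi(y)$ and against $\psi(x)$ gives

$$
(1-K)^{-1}(x\varphi)=xF-VF,\qquad (y\psi)(1-K)^{-1}=yG+GV.
\tag{15}
$$

*Moving one endpoint.* Differentiate $F=\varphi+KF$ and $G=\psi+GK$ with respect to $t_k$. Using (14), we obtain

$$
\begin{aligned}
\partial_kF(x)&=(-1)^kR(x,t_k)F(t_k)=-\frac{A_kF(x)}{x-t_k},\\
\partial_kG(y)&=(-1)^kG(t_k)R(t_k,y)=\frac{G(y)A_k}{y-t_k}.
\end{aligned}
\tag{16}
$$

It follows that

$$
\partial_kV=(-1)^kF(t_k)\Bigl(\psi(t_k)+\int_J\psi(x)R(x,t_k)\,dx\Bigr)=-A_k .
$$

This proves the first and third columns of (10).

*Scaling.* In the same two integral equations, multiply $x$, $y$ and all endpoints by a common factor, and differentiate with respect to that factor at $1$. Write $\mathcal E=\delta+\sum_kt_k\partial_k$, where $\delta$ acts on the argument of $F$ or $G$. By (12) and (13),

$$
(1-K)\,\mathcal EF=(C_0+xE+VE)\varphi,\qquad (\mathcal EG)(1-K)=-\psi\,(C_0+yE-EV).
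$$

By (15), these become

$$
\mathcal EF=(C+xE)F,\qquad \mathcal EG=-G\,(C+yE).
$$

Evaluate at $t_l$ and use (16) for the terms $t_k\partial_k$ with $k\ne l$. This gives the middle column of (10). Equations (11) follow by the product rule.

*The determinant.* Jacobi's formula gives $\partial_l\log\tau=(-1)^{l+1}R(t_l,t_l)$. By (14), $G(x)F(x)=0$ and $R(x,x)=G(x)F'(x)$. By the scaling identity and (16), $t_lF'(t_l)$ differs from $B_lF(t_l)$ by a scalar multiple of $F(t_l)$. Therefore $t_l\partial_l\log\tau=\mathbf y_lB_l\mathbf x_l=H_l$.

*The brackets.* The matrix $B_l$ does not involve $\mathbf x_l$ or $\mathbf y_l$, and is affine in each of the other coordinates. Differentiating $H_l=\mathbf y_lB_l\mathbf x_l$ with respect to each coordinate shows that Hamilton's equations $\partial_lz=\{z,H_l\}$ are exactly (10).

The brackets of $A_k$ and $C$ with $H_r$ are therefore given by (11). For $l\ne r$, cyclicity of the trace yields $\{H_l,H_r\}=\operatorname{tr}\bigl(Z\,[A_l,A_r]\bigr)$, where

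$$
Z=\frac{B_l-B_r}{t_l-t_r}-E-\sum_{k\ne l,r}\frac{t_kA_k}{(t_l-t_k)(t_k-t_r)}=\frac{t_lA_l+t_rA_r}{(t_l-t_r)^2}.
$$

Since $Z$ is a linear combination of $A_l$ and $A_r$, this trace vanishes. ∎
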